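\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Dynamic risk measuring under model uncertainty:\\ representation by time consistent affine risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider convex dynamic risk measures on the space $L^1(c)$ associated with an arbitrary capacity on path space. Bion-Nadal and Kervarec represented them almost surely under one probability measure, assuming strong convexity. We remove this assumption and obtain a representation that holds quasi surely and in norm, with countably many kernels that preserve $L^1(c)$. We then show that the representing objects can be chosen time consistent: a time consistent convex risk measure is the upper envelope of a single sequence of time consistent affine risk measures on $L^1(c)$. On a countable set of dates this needs no hypothesis. In continuous time it holds, uniformly in time, exactly when the risk of each position has one-sided limits in norm.
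\end{abstract}

\section{Introduction}

Bion-Nadal and Kervarec \cite{BK2} proposed to measure risk, in the absence of a reference probability, on the Banach spaces $L^1_t(c)$. These are the completions, for a capacity $c$, of the bounded continuous functions of the path up to time $t$. Their main theorem concerns a capacity $c(f)=\sup_{Q\in{\cal P}}E_Q(|f|^p)^{1/p}$ and a probability measure $P$ in the canonical class constructed in \cite{BK1}. It says that a conditional risk measure $\rho_{st}:L^1_t(c)\to L^1_s(c)$ has a representation
\begin{equation}\label{old}
\rho_{st}(X)=\sup_n\big(E_{Q_n}(-X|\cF_s)-\alpha^m_{st}(Q_n)\big)\qquad P\text{-a.s.}
\end{equation}
if and only if it is strongly convex, that is, convex for coefficients which are continuous functions of the past. (See Remark \ref{raw} about the filtration.) The formula holds only $P$-a.s., its terms need not belong to $L^1_s(c)$, and the measures $Q_n$ depend on $s$, $t$ and $P$.

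On a fixed probability space, dual representation and time consistency are treated in \cite{DS,D,CDK,BN,BD}. The arguments there rely on indicator functions and essential suprema, and $L^1(c)$ is in general stable under neither. Without a reference measure, most later work has enlarged the space to upper semianalytic functions, as in Nutz and van Handel \cite{NvH}. On that space Bartl \cite{Ba} proved a pointwise representation of conditional convex expectations, under continuity assumptions from above and below. Criens and Kupper \cite{CK} extended it to time consistent families on path space; see also \cite{PCP} for semigroups on upper semicontinuous functions. These theorems do not provide linear conditional expectations that preserve continuity or quasi continuity. Krylov's method \cite{Kr} selects time consistent linear ones, but only measurably, and a martingale problem may have no Feller selection \cite[Exercise 12.4.2]{SV}. Criens and Niemann \cite{CN} obtained Feller selections for one-dimensional diffusions with uncertain coefficients, using ellipticity.

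We show that the duality can be carried out entirely inside $L^1(c)$, for any capacity.
\begin{itemize}
\item Every $\rho_{st}$ is the supremum, quasi surely and in norm, of a sequence of affine risk measures from $L^1_t(c)$ to $L^1_s(c)$ (Theorem \ref{T1}). Hence strong convexity is automatic, and (\ref{old}) holds for every $P$ in the dual of $L^1(c)$.
\item If $\rho$ is time consistent on a countable set of dates, one sequence of \emph{time consistent} affine risk measures represents all the $\rho_{st}$ (Theorem \ref{T2}).
\item On $[0,\infty]$ such a representation exists, with uniform convergence and one-sided limits in time, if and only if $s\mapsto\rho_{s\infty}(X)$ has one-sided limits in $L^1(c)$ for each $X$ (Theorem \ref{T3}).
\end{itemize}
The last statement is the main result. It is a Feller selection theorem that requires no ellipticity, generator or dominating measure. The selections are path dependent and nearly optimal, whereas those of \cite{CN} are Markov and optimal. We do not know whether a non-uniform representation on $[0,\infty]$ exists without one-sided limits.

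Some of our tools are classical. Linke \cite{Li} used Michael's selection theorem \cite{Mi} to find linear minorants of sublinear operators with values in a space of continuous functions. Proposition \ref{P1} is a variant of this, proved with Moreau's proximal map \cite{Mo}. Lemma \ref{equi} is the Namioka--Klee argument (cf.\ \cite{BF}), Theorem \ref{T2} follows the Mittag-Leffler approximation scheme, and the forward propagation of promised values is familiar from repeated games \cite{APS}. The main new steps are Lemmas \ref{scalar}, \ref{slow} and \ref{step}.

Section 2 fixes the framework. Section 3 treats one pair of dates. Section 4 states the results on time consistency and proves the countable case. Section 5 deals with continuous time, and Section 6 gives examples.

\section{Dynamic risk measures}

Let $\Omega$ be the space of continuous or of c\`adl\`ag paths in $\mathbb R^d$ starting from $0$. Let $\Omega_t$ be the corresponding space of paths up to time $t$, with the topology of \cite[Section 2]{BK2}; $\Omega_0$ is a point and $\Omega_\infty=\Omega$. We only use that these spaces are Polish and that the restriction maps are continuous and onto. The restriction to $\Omega_t$ generates the $\sigma$-algebra $\cF_t$.

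A capacity is a seminorm $c$ on ${\cal C}_b(\Omega)$ such that $c(f)\le c(g)$ when $|f|\le|g|$, and $c(f_n)\to0$ when $f_n\downarrow0$. We normalize it by $c(1)=1$. Write $L=L^1(c)$ for the separated completion, and $L_t=L^1_t(c)$ for the closure of ${\cal C}_b(\Omega_t)$ in $L$.

We use the following facts from \cite{FP} and \cite[Section 2]{BK1}. The space $L$ is a Banach lattice, its positive linear forms are integrals against finite Borel measures, and the positive part $K_+$ of its dual ball is weak* compact and metrizable. It follows that $L$ embeds in ${\cal C}(K_+)$ and is separable. A property holds quasi surely (q.s.) if it holds $\nu$-a.e.\ for all $\nu\in K_+$. Elements of $L_t$ are $\cF_t$-measurable functions up to q.s.\ equality, and a sequence converging in $L$ has a subsequence converging q.s.

By a \emph{sublattice} we mean a closed vector sublattice $F$ of $L$ containing the constants. Let $F^b$ be the set of $X\in F$ with $|X|\le M$ for some constant $M$, and let $\|X\|_\infty$ be the least such $M$. Then $F^b$ is dense in $F$. By Kakutani's theorem \cite{Sc}, $F^b={\cal C}(\widehat F)$ for a compact space $\widehat F$. In particular $F^b$ is stable under continuous functions of finitely many variables. \emph{Weights in $F$} are finite families $p=(p^j)$ of nonnegative elements of $F$ with sum $1$. The unit simplex of $\mathbb R^m$ is denoted $\Sigma_m$. Operators and inequalities apply to vectors coordinatewise.

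\begin{definition}
Let $F\subset G$ be sublattices. A convex expectation is an increasing convex map $\cE:G\to F$ with $\cE(X+Y)=\cE(X)+Y$ for $X\in G$, $Y\in F$. It is normalized if $\cE(0)=0$. A dynamic risk measure is a family $(\rho_{st})_{s\le t}$ such that $X\mapsto\rho_{st}(-X)$ is a convex expectation from $L_t$ to $L_s$.
\end{definition}

These are the axioms of \cite{BK2}. They give $\|\cE X-\cE X'\|_\infty\le\|X-X'\|_\infty$, and $|\cE X|\le\cE|X|$ in the normalized case. The \emph{tilt} of $\cE$ at $X$ is the normalized convex expectation $\cE(X+\cdot)-\cE(X)$.

An \emph{affine minorant} of $\cE$ is a map $A=E-a\le\cE$, where $E:G\to F$ is linear and $a\in F$. We call $a$ its penalty; $a\ge0$ if $\cE$ is normalized. Apply the inequality to $\lambda X$ and let $\lambda\to\infty$. For $X\le0$ and for $X\in F$, this shows that $E$ is a positive projection onto $F$. If $\cE$ is sublinear it also shows $E\le\cE$. Since $AX=2AX'-A(2X'-X)$, for all $X,X'\in G$
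\begin{equation}\label{near}
0\le\cE X-AX\le\cE X+\cE(2X'-X)-2\cE X'+2(\cE X'-AX').
\end{equation}

For $x\in\widehat F$, the form $X\mapsto EX(x)$ on $G^b$ is a probability measure $q_x$ on $\widehat G$. It is carried by the fibre over $x$, because $E(|f-f(x)|)$ vanishes at $x$ for $f\in F^b$. Hence
\begin{equation}\label{mod}
E(fX)=fE(X)\qquad(f\in F^b,\ X\in G^b).
\end{equation}
This extends to $X\in G$, since positive operators are continuous. Note also that $\sum p^jA^j$ is an affine minorant whenever the $A^j$ are and $p$ are weights in $F$.

\begin{lemma}\label{equi}
Let $(\cE_\iota)$ be normalized convex expectations on $G$ such that $\sup_\iota c(\cE_\iota X)<\infty$ for each $X$. Then the family is equicontinuous at every point, and there is $\kappa\ge1$ such that
$$c(\cE_\iota|X|)\le\kappa\,c(X)\quad\text{whenever }c(X)\le1/\kappa .$$
A linear map $E$, defined on a subspace of $G$ and satisfying $E-a\le\cE_\iota$, has norm at most $\kappa(1+c(a))$.
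\end{lemma}
\noindent{\bf Proof} We claim that $c(\cE_\iota|X|)\le1$ for all $\iota$ on some ball $c(X)\le1/\kappa$. Otherwise choose $c(X_n)\le4^{-n}$ with $c(\cE_{\iota_n}|X_n|)>1$, and let $Z=\sum2^n|X_n|$. Convexity gives $\cE_{\iota_n}|X_n|\le2^{-n}\cE_{\iota_n}Z$, a contradiction. The displayed bound follows by convexity, and equicontinuity by applying it to the tilts. Finally $|EX|\le a+\cE_\iota|X|$. \hfill$\square$

\section{Representation of dynamic risk measures}

\begin{proposition}\label{P1}
Let $\cE:G\to F$ be a convex expectation, $X\in G$ and $\eps>0$. There is an affine minorant $A$ with $AX\ge\cE X-\eps$.
\end{proposition}
\noindent{\bf Proof} After tilting we may assume $X=0$ and $\cE0=0$. Choose $Y_k\in G^b$ with dense span in $G$ and $\sum\|Y_k\|_\infty^2\le\eps$. The operator $\Gamma v=\sum v_kY_k$ from $\ell^2$ to $G^b$ is compact, with norm at most $\sqrt\eps$. For $x\in\widehat F$ put $h_x(v)=\cE(\Gamma v)(x)$. This function of $v$ is convex and $\sqrt\eps$-Lipschitz. By compactness of $\Gamma$, it is continuous in $x$ uniformly for $v$ in bounded sets.

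Let $v(x)$ minimize $h_x(v)+\frac12|v|^2$. Then $-v(x)$ is a subgradient of $h_x$ at $v(x)$, so $|v(x)|\le\sqrt\eps$. Strong convexity of $\frac12|v|^2$ gives
$$|v(x)-v(x')|^2\le2\sup_{|v|\le\sqrt\eps}|h_x(v)-h_{x'}(v)|,$$
so $v(\cdot)$ is continuous. Thus $a(x)=-h_x(v(x))-|v(x)|^2$ belongs to $F^b$, and $a\le\eps$. The subgradient inequality reads
$$-\langle v(x),v\rangle-a(x)\le\cE(\Gamma v)(x)\qquad(v\in\ell^2).$$
If $\Gamma v=0$, applying this to the multiples of $v$ gives $\langle v(\cdot),v\rangle=0$. So $E(\Gamma v)=-\langle v(\cdot),v\rangle$ defines a linear map from a dense subspace of $G$ to $F$, with $E-a\le\cE$. By Lemma \ref{equi}, both $E$ and this inequality extend to $G$. \hfill$\square$

\begin{theorem}\label{T1}
Let $\rho$ be a dynamic risk measure on $L^1(c)$ and $s\le t$. There are $a_n\in L_s$ and Borel probability kernels $q_n$ from $\Omega_s$ to $\Omega_t$ with the following properties.
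\begin{enumerate}
\item Quasi surely, $q_n(\omega,\cdot)$ is carried by the paths extending $\omega\in\Omega_s$. The formula $E_nX=\int X\,dq_n$ defines a continuous operator from $L_t$ to $L_s$.
\item For every $X\in L_t$,
$$\rho_{st}(X)=\sup_n\big(E_n(-X)-a_n\big)\ \text{q.s.},\qquad\inf_nc\big(\rho_{st}(X)-E_n(-X)+a_n\big)=0.$$
\end{enumerate}
If $\rho_{st}$ is sublinear, one can take $a_n=0$.
\end{theorem}
\noindent{\bf Proof} Put $\cE X=\rho_{st}(-X)$ and let $(X_n)$ be dense in $L_t$. Choose affine minorants $A_n=E_n-a_n$ with $A_nX_n\ge\cE X_n-1/n$. Along a subsequence for which $X_n\to X$, (\ref{near}) and the continuity of $\cE$ give $A_nX\to\cE X$ in norm. A further subsequence converges q.s. This proves 2. In the sublinear case $a_n\ge0$ and $E_n\le\cE$, so $a_n$ can be dropped.

It remains to find the kernel of $E=E_n$. Embed $\Omega_t$ as a Borel subset of a compact metric space $\overline\Omega$. Let ${\cal D}\ni1$ be a countable dense $\mathbb Q$-linear subspace of ${\cal C}(\overline\Omega)$. Quasi surely, $f\mapsto Ef(\omega)$ is additive, positive and unital on ${\cal D}$. It thus defines a probability measure $q(\omega,\cdot)$ on $\overline\Omega$, Borel in $\omega\in\Omega_s$.

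Let $\nu\in K_+$ and $0\le g\in{\cal C}_b(\Omega_s)$. The positive form $X\mapsto\nu(gEX)$ on $L_t$ extends positively to $L$, so it is given by a finite measure on $\Omega_t$. This measure agrees on ${\cal D}$ with $\int g(\omega)q(\omega,\cdot)\,\nu(d\omega)$, so the two are equal. As $g$ and $\nu$ are arbitrary, $q(\omega,\Omega_t)=1$ q.s., and $EX=\int X\,dq$ q.s.\ for each $X\in L_t$. Finally, $Eg=g$ for $g$ in a countable measure determining subset of ${\cal C}_b(\Omega_s)$. This gives the assertion on the support. \hfill$\square$

\medskip
For a probability measure $P$ in the dual of $L$, let ${\cal Q}_{st}(P)$ be the set of probability measures in the dual of $L_t$ which equal $P$ on $\cF_s$. The minimal penalty of $Q\in{\cal Q}_{st}(P)$ is
$$\alpha^m_{st}(Q)=\esssup_{X\in L_t}\big(E_Q(-X|\cF_s)-\rho_{st}(X)\big).$$

\begin{corollary}\label{C1}
Every dynamic risk measure on $L^1(c)$ is strongly convex:
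$$\rho_{st}(fX+(1-f)Y)\le f\rho_{st}(X)+(1-f)\rho_{st}(Y)\qquad(f\in L_s,\ 0\le f\le1).$$
For every probability measure $P$ in the dual of $L$, formula (\ref{old}) holds with $Q_n=P\circ E_n$. For each $X$ there is $Q\in{\cal Q}_{st}(P)$ with $\rho_{st}(X)=E_Q(-X|\cF_s)-\alpha^m_{st}(Q)$ $P$-a.s.
\end{corollary}
\noindent{\bf Proof} By (\ref{mod}), each $A_n$ is strongly convex, hence so is their supremum. Also $E_{Q_n}(X|\cF_s)=E_nX$ and $\alpha^m_{st}(Q_n)\le a_n$ $P$-a.s. This gives $\le$ in (\ref{old}), and $\ge$ holds by definition of $\alpha^m_{st}$.

For the last assertion, let $Q$ be a subgradient of the continuous convex function $E_P\circ\cE$ at $X_0=-X$. It is positive and equals $P$ on $L_s$. For $Z\in L_t$ and $f\in{\cal C}_b(\Omega_s)$ with $0\le f\le1$, strong convexity gives
$$E_Q(f(Z-X_0))\le E_P\big(\cE(X_0+f(Z-X_0))-\cE X_0\big)\le E_P\big(f(\cE Z-\cE X_0)\big).$$
So $E_Q(Z|\cF_s)-\cE Z$ is maximal at $Z=X_0$. \hfill$\square$

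\medskip
Attainment was proved in \cite[Corollary 1]{BK2} under a further assumption of domination by a sublinear risk measure.

\begin{remark}\label{raw}
In \cite{BK2}, (\ref{old}) is written with $\cF_{s+}$. It should be read with $\cF_s$. Indeed, let $P$ be uniform on the two paths $u\mapsto\pm(u-1)^+$, let $c=E_P|\cdot|$ and $\rho_{st}=-E_P(\cdot|\cF_s)$. The only measure in the dual which equals $P$ on $\cF_{1+}$ is $P$. Its penalty for $\rho_{12}$, computed with $\cF_{1+}$, is $\sup_X(E_PX-X)=+\infty$.
\end{remark}

\section{Time consistency}

\subsection{Time consistent representations}

Let $I\subset[0,\infty]$ contain $0$ and $\infty$. A dynamic risk measure indexed by $I$ is time consistent if $\rho_{rt}=\rho_{rs}\circ(-\rho_{st})$ for $r\le s\le t$. The time consistent affine ones are of the form
$$\lambda_{st}(X)=E_s(-X)-a_{st},\qquad E_rE_s=E_r,\qquad a_{rt}=a_{rs}+E_ra_{st},$$
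where $E_s$ is a positive projection of $L$ onto $L_s$ and $a_{st}\in L_s$. By the proof of Theorem \ref{T1}, each $E_s$ is given by a kernel.

\begin{theorem}\label{T2}
Let $I$ be countable and $\rho$ time consistent. There is a sequence of time consistent affine dynamic risk measures $\lambda^n\le\rho$ on $L^1(c)$ such that, for all $s\le t$ in $I$ and $X\in L_t$,
$$\inf_nc\big(\rho_{st}(X)-\lambda^n_{st}(X)\big)=0 .$$
In particular $\rho_{st}(X)=\sup_n\lambda^n_{st}(X)$ q.s.
\end{theorem}

When $I=[0,\infty]$, we call $\rho$ \emph{regulated} if, for every $X\in L$, the map $s\mapsto\rho_{s\infty}(X)$ from $[0,\infty]$ to $L$ has left and right limits everywhere. We call it \emph{continuous in time} if these maps are continuous.

\begin{theorem}\label{T3}
Let $\rho$ be a time consistent dynamic risk measure on $L^1(c)$ indexed by $[0,\infty]$. The following are equivalent.
\begin{enumerate}
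\item $\rho$ is regulated.
\item There is a sequence of regulated time consistent affine dynamic risk measures $\lambda^n\le\rho$ on $L^1(c)$ such that, for all $t$ and $X\in L_t$,
$$\inf_n\ \sup_{s\le t}\ c\big(\rho_{st}(X)-\lambda^n_{st}(X)\big)=0 .$$
\end{enumerate}
The same holds with ``continuous in time'' in place of ``regulated''.
\end{theorem}

We first reduce both theorems to a normalized problem. Let $I$ have least element $0$ and greatest element $T$, and let $(L_t)_{t\in I}$ be any increasing family of sublattices with $L_T=L$.

\begin{definition}
A system is a family of normalized convex expectations $\cE_t:L\to L_t$ with $\cE_s\cE_t=\cE_s$ for $s\le t$. Let $D\subset I$ have greatest element $u$. A chain on $D$ is a family of affine maps $A_t=E_t-a_t:L_u\to L_t$, $t\in D$, such that $A_u$ is the identity and
$$E_sE_t=E_s,\qquad A_s\le\cE_s\circ A_t\qquad(s\le t).$$
When $D$ is finite we also require the $a_t$ to be bounded.
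\end{definition}

Each $A_t$ is then an affine minorant of $\cE_t$ on $L_u$. On $D=\{t_0<\dots<t_n\}$, the chains are exactly the products $A_{t_i}=B_i\cdots B_{n-1}$, where $B_i$ is an affine minorant of $\cE_{t_i}$ on $L_{t_{i+1}}$ with bounded penalty. The \emph{one step maps} are recovered by $B_iX=A_{t_i}(X+a_{t_{i+1}})$. We write $\dot B_i$ for the linear part of $B_i$.

Let $\rho$ be time consistent and put $\cR_tX=\rho_{t\infty}(-X)$. For $X\in L_t$ and $Z\in L$ we have $\rho_{st}(-X)=\cR_s(Z+X-\cR_tZ)$. The tilts of the $\cR_t$ at a given $X_0\in L$ form a system. If $A$ is a chain on $I$ for this system, set
$$\Lambda_tX=A_t(X-X_0)+\cR_tX_0,\qquad\lambda_{st}(-X)=\Lambda_s(X-\Lambda_t0).$$
Then $\lambda$ is affine and time consistent. For $X\in L_t$, the chain inequality at $X-\Lambda_t0-X_0$ gives
$$\lambda_{st}(-X)\le\cR_s(X_0+X-\cR_tX_0)=\rho_{st}(-X).$$
Moreover $\cR_sX_0-\Lambda_sX_0=a_s$ and $\Lambda_t0\le\cR_t0$. With $Z=X-\cR_t0$, inequality (\ref{near}) therefore yields
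\begin{equation}\label{red}
0\le\rho_{st}(-X)-\lambda_{st}(-X)\le\cR_sZ+\cR_s(2X_0-Z)-2\cR_sX_0+2a_s .
\end{equation}
We shall let $X_0$ run through a dense sequence. It is thus enough to construct chains on $I$ with small penalties.

\subsection{Two minimax lemmas}

\begin{lemma}\label{mm}
Let ${\cal X}\subset(F^b)^m$. Assume that $\sup_{y\in{\cal X}}\mu\cdot y\ge0$ at every point of $\widehat F$, for every $\mu\in\Sigma_m$. For $\eps>0$ there are $y^1,\dots,y^J\in{\cal X}$ and weights $p$ in $F$ with $\sum p^jy^j\ge-\eps$.
\end{lemma}
\noindent{\bf Proof} Fix $x\in\widehat F$. The convex hull of $\{y(x):y\in{\cal X}\}$ meets $]-\eps,\infty[^m$, for otherwise a separating $\mu\in\Sigma_m$ would contradict the assumption. So some convex combination of elements of ${\cal X}$ exceeds $-\eps$ on a neighbourhood of $x$. Use a finite partition of unity. \hfill$\square$

\begin{lemma}\label{promise}
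Let $\cE:G\to F$ be normalized, $H^1,\dots,H^J\in(G^b)^m$ and $y\in(F^b)^m$. Assume that
$$\mu\cdot y\le\cE\big(\max_j\mu\cdot H^j\big)\qquad(\mu\in\Sigma_m).$$
For $\eps>0$ there are an affine minorant $B$ with bounded penalty and weights $\pi$ in $G$ such that $B(\sum\pi^jH^j)\ge y-\eps$.
\end{lemma}
\noindent{\bf Proof} The map $h(\mu)=\max_j\mu\cdot(H^j-y)$ is convex and Lipschitz from $\Sigma_m$ to $G^b$, and $\cE h(\mu)\ge0$. Choose $\mu^1,\dots,\mu^l$ such that each $h(\mu)$ is uniformly within $\eps/3$ of some $h(\mu^i)$. By convexity of $h$, $\cE(\sum\beta_ih(\mu^i))\ge0$ for $\beta\in\Sigma_l$. Proposition \ref{P1} shows that Lemma \ref{mm} applies to the vectors $(Ah(\mu^i))_i$, where $A$ runs over the affine minorants with bounded penalty. We obtain such a minorant $B$ with $Bh(\mu)\ge-2\eps/3$ for all $\mu$.

For each $\mu$, $h(\mu)$ is a uniform limit of elements $\mu\cdot(\sum\pi^jH^j-y)$: take $\pi^j$ proportional to $\exp(N\mu\cdot H^j)$ with $N\to\infty$. So Lemma \ref{mm} applies to the vectors $B(\sum\pi^jH^j)-y+2\eps/3$. By (\ref{mod}), a combination of these vectors with weights in $F$ is again of this form. \hfill$\square$

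\subsection{Countably many dates}

\begin{lemma}\label{insert}
Let $A$ be a chain on a finite set $D\ni0,T$. Let $s\in I\setminus D$, $Y_1,\dots,Y_m\in L^b$ and $\eps>0$. There is a chain $A'$ on $D\cup\{s\}$ with $|a'_t-a_t|\le\eps$ and $|E'_tY_j-E_tY_j|\le\eps$ for all $t\in D$ and all $j$.
\end{lemma}
\noindent{\bf Proof} Let $r<s<u$ be the neighbours of $s$ in $D$. Take $R=1+\|a_r\|_\infty/\eps$, and let $Z$ be the vector with coordinates $0$ and $\pm RY_j$. Put $W=A_uZ$. For $\mu$ in the simplex, $\mu\cdot A_rZ\le\cE_r\cE_s(\mu\cdot W)$.

Apply Proposition \ref{P1} on a finite net of the simplex. This gives affine minorants $B^j$ of $\cE_s$ on $L_u$, with bounded penalties, such that $\max_j\mu\cdot B^jW\ge\cE_s(\mu\cdot W)-\eps/2$ for all $\mu$. Lemma \ref{promise}, with $H^j=B^jW$ and $y=A_rZ-\eps/2$, gives a minorant $B'$ of $\cE_r$ on $L_s$ and a minorant $B''=\sum\pi^jB^j$ with
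$$B'B''A_uZ\ge A_rZ-\eps .$$
Write $B'B''A_u=E'_r-\hat a$. The inequality implies $0\le\hat a\le a_r+\eps$ and $R|E'_rY_j-E_rY_j|\le a_r+\eps\le R\eps$. Replace the one step map between $r$ and $u$ by the two maps $B'-(a_r+\eps-\hat a)$ and $B''$. Nothing changes for $t\ge u$. For $t\le r$ we get $a'_t=a_t+\eps$ and $E'_tY_j-E_tY_j=E_t(E'_rY_j-E_rY_j)$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{T2}} Fix a system, $s\in I$ and $\eps>0$. Proposition \ref{P1} gives a chain on $\{0,s,\infty\}$ with $a_s\le\eps$. Let $Y_j\in L^b$ have dense span. Insert the other dates one at a time by Lemma \ref{insert}, using $Y_1,\dots,Y_k$ and the tolerance $\eps2^{-k}$ at stage $k$.

For each $t$, the penalties $a_t$ and the elements $E_tY_j$ converge uniformly. The operators $E_t$ remain bounded by Lemma \ref{equi}, so they converge strongly. The limit is a chain on $I$ with $a_s\le2\eps$. Do this for the tilts at a countable dense set of $X_0$, for all $s\in I$ and all rational $\eps$. The theorem follows from (\ref{red}). \hfill$\square$

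\section{Continuous time}

The preceding construction gives no control at dates which are never inserted. To reach all dates we must make the increments of $t\mapsto A_tY$ small. We do this for one $Y$ at a time, while nearly preserving what has already been built.

Until the last subsection, $I$ is a compact subset of $[0,T]$ with $T<\infty$, and $(\cE_t)$ is a system such that $t\mapsto\cE_tX$ is continuous on $I$ for every $X$. Let $\kappa$ be its constant in Lemma \ref{equi}.

A \emph{grid} is a finite subset of $I$. A step between consecutive points $r<u$ of a grid is \emph{divisible} if $]r,u[$ meets $I$. The mesh is the greatest length of a divisible step; there are grids of arbitrarily small mesh with given end points. For a process $U$ on a grid, $\osc(U)$ is the maximum of $c(U_u-U_r)$ over the divisible steps.

\subsection{Controlling one random variable}

The first lemma finds a nearly optimal chain for $X$ under which the conditional expectation of $Y$ stays close to a process that does not depend on the grid.

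\begin{lemma}\label{scalar}
Let $X,Y\in L_u^b$ and $\eps>0$. There is $\eta>0$ with the following property. Put
$$f_t=\eta^{-1}\big(\cE_t(X+\eta Y)-\cE_tX\big).$$
On every grid ending at $u$ there is a chain such that, at all grid points,
$$0\le\cE_tX-A_tX\le\eps,\qquad|E_tY-f_t|\le\eps .$$
\end{lemma}
\noindent{\bf Proof} If $\tilde A$ is a chain for the system tilted at $X$, then $\tilde A_t(\cdot-X)+\cE_tX$ is a chain for $\cE$. So we may assume $X=0$. By scaling we may also assume $\|Y\|_\infty\le1$. Let $\theta=\min(1,\eps/7)$ and $\eta=2\theta^2$. Then $|f_t|\le1$ and $f_u=Y$. Define
$$H^\pm_t=(z-b,-z-b),\quad\text{where }z=f_t\pm\theta\text{ and }b=\theta(4-z^2)\in[0,4\theta].$$
For $\mu\in\Sigma_2$ and $\lambda=\mu_1-\mu_2$ we have $\max_\pm\mu\cdot H^\pm_t=\varphi(f_t)$, where
$$\varphi(x)=\lambda x+\theta x^2+\theta|\lambda+2\theta x|+\theta^3-4\theta .$$
The function $\varphi$ is convex, and $|\varphi'|\ge2\theta^2=\eta$ wherever the derivative exists. It is therefore a supremum of affine functions with slopes outside $]0,\eta[$. For $s\le t$, the convex map $\sigma\mapsto\cE_s(\sigma f_t)-\sigma f_s$ vanishes at $0$, and at $\eta$ by time consistency. So it is nonnegative outside $]0,\eta[$. It follows that
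$$\varphi(f_s)\le\cE_s\varphi(f_t).$$

Let the grid be $t_0<\dots<t_n$. By the last inequality, any combination of $H^\pm_{t_i}$ with weights in $L_{t_i}$ satisfies the hypothesis on $y$ in Lemma \ref{promise}, relative to $H^\pm_{t_{i+1}}$. Starting from $y_0=H^+_{t_0}$, we thus obtain inductively one step maps $B_i$ and vectors $y_i=(z_i-b_i,-z_i-b_i)$ in $L_{t_i}$ with
$$B_iy_{i+1}\ge y_i-\theta/n,\qquad|z_i-f_{t_i}|\le\theta,\qquad0\le b_i\le4\theta .$$
Composing gives $A_{t_i}(\pm z_n)\ge\pm z_i-5\theta$, that is, $a_{t_i}+|E_{t_i}z_n-z_i|\le5\theta$. As $|z_n-Y|\le\theta$, the lemma follows. \hfill$\square$

\subsection{Mixing with slowly varying weights}

Mixing several chains leads to Bayesian updating of the weights, which may then jump. The next lemma slows the updating down. The resulting error is bounded by a small multiple of the conditional variance of the weights, and these variances sum to at most $1$. For weights, $|\cdot|$ is the Euclidean norm.

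\begin{lemma}\label{slow}
Let $E^1,\dots,E^J$ be positive projections of $G$ onto $F$. Let $p$ be weights in $F$ and $E=\sum p^jE^j$. Let $Z^j\in(F^b)^m$, $Z'^j\in(G^b)^m$, $0<\theta<1$ and $w,\eps>0$. Put
$$\Delta=\max_{j,k}|Z'^j_k-Z^j_k|,\qquad\zeta=\min\big(1,(\Delta/w-1)^+\big),\qquad\gamma=8\sqrt J\,w\,\theta^{-4}.$$
There are weights $p'$ in $G$ such that
\begin{gather}
|p'-p|\le7\theta+2(\zeta+E\zeta),\label{s1}\\
\Big|E\sum p'^jZ'^j_k-\sum p^jE^jZ'^j_k\Big|\le\gamma\big(E|p'|^2-|p|^2\big)+\eps\quad\text{for all }k.\label{s2}
\end{gather}
\end{lemma}
\noindent{\bf Proof} Put $\xi^j=Z'^j-Z^j$. For every $\eps'>0$ there are weights $\pi$ in $G$ with
\begin{equation}\label{post}
|E(\pi^j\Xi)-p^jE^j\Xi|\le\eps'\quad\text{for all }j\text{ and all }\Xi\in\{1\}\cup\{\xi^i_k\}.
\end{equation}
To see this, apply Lemma \ref{promise} to $\cE=E$, whose affine minorants are the maps $E-a$ with $a\ge0$. Index the coordinates by $(j,\Xi,\pm)$, and let those of $y$ and $H^i$ be $\pm p^jE^j\Xi$ and $\pm1_{i=j}\Xi$. The hypothesis holds because $\mu\cdot y=\sum p^jE^j(\mu\cdot H^j)\le E\max_j\mu\cdot H^j$.

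Let $\bar p=E\pi$, $d=\pi-\bar p$, $g=1-\zeta$, and $\psi=\min(1,(2-|d|/\theta)^+)$. For $v\in\widehat G$ lying over $x\in\widehat F$, let $q_x$ be the measure representing $E$ at $x$, and define
\begin{gather*}
k(v,v')=g(v)g(v')\big(1-\psi(v)\psi(v')\big),\\
N(v)=\int k(v,v')\big(\pi(v)-\pi(v')\big)\,q_x(dv'),\qquad p'=\pi-(1-\theta)N .
\end{gather*}
Expanding the integrand shows that the coordinates of $N$ are in $G^b$. Since $0\le k\le1$, $p'(v)$ is an average of values of $\pi$, so $p'$ are weights. Since $k$ is symmetric, $Ep'=\bar p$.

We have $p'-\bar p=\theta d+(1-\theta)(d-N)$, and $d-N$ is the integral defining $N$ with $1-k$ in place of $k$. Now $1-k\le\zeta(v)+\zeta(v')+\psi(v)\psi(v')$. Also $|\pi(v)-\pi(v')|$ is at most $2$ always, and at most $4\theta$ when $v'$ lies over $x$ and $\psi(v)\psi(v')>0$. Hence
$$|p'-\bar p|\le6\theta+2(\zeta+E\zeta).$$
This gives (\ref{s1}) for small $\eps'$.

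By symmetry again,
$$E(d\cdot N)=\tfrac12\iint k(v,v')\,|\pi(v)-\pi(v')|^2\,q_x(dv)\,q_x(dv')\le E|d|^2.$$
So $E(d\cdot(p'-\bar p))\ge\theta E|d|^2$, and the Cauchy--Schwarz inequality gives
$$\theta^2E|d|^2\le E|p'-\bar p|^2=E|p'|^2-|\bar p|^2 .$$
Put $\chi=1-\psi\le|d|^2/\theta^2$. Then $|p'-\pi|\le2g(\chi+E\chi)$ and $g\Delta\le2w$. Therefore
$$E\big(|p'-\pi|\Delta\big)\le8wE\chi\le8w\theta^{-4}\big(E|p'|^2-|\bar p|^2\big).$$
Finally,
$$E\sum p'^jZ'^j=\sum\bar p^jZ^j+E\sum\pi^j\xi^j+E\sum(p'^j-\pi^j)\xi^j .$$
The last term is at most $\gamma(E|p'|^2-|\bar p|^2)$ in absolute value. By (\ref{post}), as $\eps'\to0$, $\bar p$ tends uniformly to $p$, and the sum of the first two terms tends uniformly to $\sum p^jE^jZ'^j$. This proves (\ref{s2}). \hfill$\square$

\subsection{Refining a chain}

\begin{lemma}\label{step}
Let $r<u$ in $I$, $W\in(L_u^b)^m$ and $\overline W=\max_k|W_k|$. Assume that $c(\overline W)\le1/(3\kappa)$ and that $\cE_r(\mu\cdot W)\ge0$ for all $\mu\in\Sigma_m$. Let $Y\in L_u^b$ and $0<\eps\le1$. There are a grid $r=t_0<\dots<t_n=u$ of mesh at most $\eps$, a chain on it with one step maps $B_i$, and vectors $U_i\in(L_{t_i}^b)^m$ such that:
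\begin{itemize}
\item[(a)] $U_0=-\eps$, $U_n=W$ and $U_i\le B_iU_{i+1}$;
\item[(b)] each coordinate of each $U_i$ has norm at most $18\kappa\,c(\overline W)+2\eps$;
\item[(c)] the process $E_tY$ and each coordinate of $U$ have $\osc\le\eps$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof} Put $\delta=\eps/14$.

{\it Step 1: choice of finitely many tilts.} Choose an integer $N\geq1$ with $4\|\overline W\|_\infty\le N\delta$, then $0<\tau\le1$ with $2\tau Nm\|\overline W\|_\infty\le\delta$. For $\mu\in\Sigma_m$ and $\mathbf n\in\{1,\dots,N\}^m$ define
\begin{gather*}
V_k=W_k-\mu\cdot W,\qquad X=\mu\cdot W+\tau\sum_k\mathbf n_kV_k,\\
S_{t,k}=\cE_tX+\tau^{-1}\big(\cE_tX-\cE_t(X-\tau V_k)\big).
\end{gather*}
Then $|X-\mu\cdot W|\le\delta$ and $|X+V_k-W_k|\le\delta$. By convexity, $2\cE_tX-\cE_t(X-V_k)\le S_{t,k}\le\cE_t(X+V_k)$. Hence
\begin{equation}\label{Sb}
|S_{t,k}|\le3\cE_t(3\overline W)+3\delta .
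\end{equation}

Fix $\mu$ and write $g(\mathbf n)=\cE_rX$, extended to $\mathbf n\in\mathbb Z^m$ by the same formula. Let $(e_k)$ be the canonical basis. As $\sum\mu_kV_k=0$, convexity gives $\sum\mu_kg(\mathbf n+e_k)\ge g(\mathbf n)$. Thus
$$\mu\cdot S_r\ge g(\mathbf n)-\tau^{-1}\sum_k\mu_k\big(g(\mathbf n+e_k)-2g(\mathbf n)+g(\mathbf n-e_k)\big).$$
On $\{1,\dots,N\}^m$ we have $g\ge-\delta$. When we average over this set, the second differences telescope, and first differences are bounded by $2\tau\|\overline W\|_\infty$. So the average of $\mu\cdot S_r$ is at least $-2\delta$. Lemma \ref{mm} now gives finitely many triples $(X^j,V^j,S^j)$, $j\le J$, of the above form, and weights $p_0$ in $L_r$, with
\begin{equation}\label{start}
\sum p_0^jS^j_r\ge-3\delta .
\end{equation}

{\it Step 2: one chain for each tilt.} Let $M$ bound $\|Y\|_\infty$ and all the $\|S^j_{t,k}\|_\infty+1$. Choose $0<\theta<1$ with $7\sqrt JM\theta\le\delta$. Then choose $0<w\le\delta$ with $\gamma=8\sqrt Jw\theta^{-4}\le\delta$. Apply Lemma \ref{scalar} to each pair $(X^j,Y)$ with tolerance $w\tau/4$, obtaining processes $f^j$. All these objects are independent of the grid, and $S^j$ and $f^j$ are continuous on $I\cap[r,u]$.

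Now take any grid from $r$ to $u$. Let $A^j$ be the chains given by Lemma \ref{scalar}, with one step maps $B^j_i$. Put
$$U^j_i=(1+\tau^{-1})A^j_{t_i}X^j-\tau^{-1}\cE_{t_i}(X^j-\tau V^j),\qquad Z^j_i=(U^j_i,E^j_{t_i}Y).$$
Since $B^j_i$ is affine and $B^j_i\le\cE_{t_i}$, we have $U^j_i\le B^j_iU^j_{i+1}$. Also $U^j_n=X^j+V^j$. Each coordinate of $Z^j_i$ is within $w/2$ of the corresponding coordinate of $(S^j_{t_i},f^j_{t_i})$.

The penalty of $B^j_i$ is at most $2\|X^j\|_\infty+2$, because $B^j_i$ maps $A^j_{t_{i+1}}X^j$ to $A^j_{t_i}X^j$. By Lemma \ref{equi}, the norms of the $\dot B^j_i$ are bounded independently of the grid.

{\it Step 3: mixing.} Starting from $p_0$, apply Lemma \ref{slow} successively to $\dot B^j_i$, $Z^j_i$ and $Z^j_{i+1}$, with tolerance $\delta/n$. We obtain weights $p_i$ in $L_{t_i}$. Define
\begin{gather*}
B_i=\sum p_i^jB^j_i,\qquad(\bar U_i,\bar z_i)=\sum p^j_iZ^j_i,\\
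\beta_i=\gamma(1-|p_i|^2)+\delta(n-i)/n\in[0,2\delta].
\end{gather*}
The right side of (\ref{s2}) equals $\beta_i-\dot B_i\beta_{i+1}$. Consequently
$$\bar U_i-\beta_i\le B_i(\bar U_{i+1}-\beta_{i+1}),\qquad|\dot B_i\bar z_{i+1}-\bar z_i|\le\beta_i-\dot B_i\beta_{i+1}.$$
The second relation telescopes, and $\bar z_n=Y$. So the chain defined by the $B_i$ satisfies $|E_{t_i}Y-\bar z_i|\le2\delta$.

Let $\hat U_i=\bar U_i-\beta_i-\delta$ for $i<n$, and $\hat U_n=W$. Since $|\bar U_n-W|\le\delta$, we have $\hat U_i\le B_i\hat U_{i+1}$ and $|\hat U_i-\bar U_i|\le3\delta$ throughout. By (\ref{Sb}) and (\ref{start}),
$$|\hat U_i|\le3\cE_{t_i}(3\overline W)+7\delta,\qquad\hat U_0\ge-7\delta .$$
Set
$$U_i=\hat U_i-\frac{u-t_i}{u-r}\,(\hat U_0+\eps).$$
As $\hat U_0+\eps$ is nonnegative and has coordinates in $L_r$, (a) holds. Property (b) follows from $c(\cE_t(3\overline W))\le3\kappa c(\overline W)$.

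{\it Step 4: choice of the grid.} Let $\Delta^*_i$ be the maximum of the absolute increments over step $i$ of the coordinates of the $(S^j,f^j)$. As the mesh tends to $0$, $c(\Delta_i^*)\to0$ uniformly over divisible steps. In Lemma \ref{slow} we have $\Delta\le\Delta_i^*+w$ and $\zeta\le\Delta^*_i/w$. By (\ref{s1}), the increment of each coordinate of $(\bar U,\bar z)$ is at most
$$\Delta_i^*+w+\sqrt JM|p_{i+1}-p_i|\le2\delta+\Delta^*_i+2\sqrt JMw^{-1}(\Delta_i^*+\dot B_i\Delta_i^*).$$
The $\dot B_i$ and $\|\hat U_0\|_\infty$ are bounded independently of the grid. Hence the quantities in (c) are at most $8\delta+o(1)$ as the mesh tends to $0$. A fine enough grid has all the required properties. \hfill$\square$

\medskip
We extend a chain on a grid $D\ni0,T$ to $I$ as a step function: $A_t$ is the value at the last point of $D$ not exceeding $t$.

\begin{lemma}\label{refine}
Let $A$ be a chain on a grid $D\ni0,T$, with $c(a_t)\le1$. Let $Y_1,\dots,Y_m\in L^b$, and let $\delta_0,\dots,\delta_m>0$ satisfy
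$$\osc(a)\le\delta_0,\qquad\osc(EY_j)\le\delta_j^2,\qquad\beta:=\delta_0+\dots+\delta_m\le\frac1{20\kappa}.$$
For $Y\in L^b$ and $\eps>0$ there is a chain $A'$ on a grid $D'\supset D$ such that:
\begin{itemize}
\item[(i)] $\sup_{t\in I}c(a'_t-a_t)\le20\kappa\beta$;
\item[(ii)] $\sup_{t\in I}c(E'_tY_j-E_tY_j)\le20\kappa\delta_j$ and $\osc(E'Y_j)\le20\kappa\delta_j$ for $1\le j\le m$;
\item[(iii)] $\osc(a')$, $\osc(E'Y)$ and the mesh of $D'$ are at most $\eps$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof} Let $D$ have $N$ steps. We may assume $(N+2)\eps\le\beta$. Let $Z$ be the vector with coordinates $0$ and $\pm Y_j/\delta_j$. Treat the steps $(r,u)$ of $D$ from right to left, and put $W=A_uZ-A_rZ$. The chain inequality gives $\cE_r(\mu\cdot W)\ge0$ for all $\mu$.

If the step is divisible, then $c(\overline W)\le\beta$. We apply Lemma \ref{step} to $W$ and to the element $E'_uY$, which is already defined. If it is not divisible, we keep the old one step map and put $U_0=-\eps$, $U_1=W$, so that (a) holds in this case too.

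Together the maps $B_i$ define a chain $E'_t-\hat a_t$ on a grid $D'$. By (a), $E'_tZ-\hat a_t\ge A_tZ-N\eps$ for $t\in D$. Since $\hat a_t\ge0$, this gives $|E'_tY_j-E_tY_j|\le\delta_j(a_t+N\eps)$. Hence
\begin{equation}\label{coarse}
c(E'_tY_j-E_tY_j)\le2\delta_j\qquad(t\in D).
\end{equation}

We now change the penalties. Consider a step $(r,u)$ of $D$ which is followed by $l$ further steps. Let $U^0$ be the coordinate of $U$ corresponding to the coordinate $0$ of $Z$. It runs from $-\eps$ to $a_r-a_u$. At the points $t_i$ of $D'$ in $[r,u]$ put
$$a'_{t_i}=a_r-U^0_i+l\eps .$$
Then $a'_u=a_u+l\eps$ and $a'_r=a_r+(l+1)\eps$. So the definitions agree at common end points, and $a'_T=0$. By (a), $-a'_{t_i}\le B_i(-a'_{t_{i+1}})$. The map $X\mapsto\dot B_i(X+a'_{t_{i+1}})-a'_{t_i}$ is therefore below $B_i$, and $A'_t=E'_t-a'_t$ is a chain.

Property (iii) follows from (c), and (i) follows from (b). In particular $c(a'_t)\le2$, so $\|E'_t\|\le3\kappa$ by Lemma \ref{equi}. For $t\in D'\cap[r,u]$, with $(r,u)$ divisible, we have
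$$E'_tY_j-E_rY_j=E'_t(E'_uY_j-E_rY_j).$$
By (\ref{coarse}) its norm is at most $3\kappa(2\delta_j+\delta_j^2)\le9\kappa\delta_j$. Together with (\ref{coarse}), this gives (ii). \hfill$\square$

\subsection{Passage to the limit}

\begin{proposition}\label{P2}
For $0<\eps\le1/2$ there is a chain on $I$ such that $\sup_tc(a_t)\le2\eps$ and $t\mapsto A_tX$ is continuous for every $X\in L$.
\end{proposition}
\noindent{\bf Proof} Let $Y_j\in L^b$ have dense span. Let $j(1),j(2),\dots$ take every value infinitely often, and let $k^+$ be the first index after $k$ with $j(k^+)=j(k)$. Put $\beta_k=\eps2^{-k}/(20\kappa k)$ and $\phi(x)=20\kappa\sqrt x$. Choose $0<\eps_k\le\beta_{k+1}$ so small that the iterates of $\phi$ satisfy
$$\sqrt{\phi^{\circ i}(\eps_k)}\le\beta_{k+i+1}\qquad(0\le i<k^+-k).$$

By Proposition \ref{P1} there is a chain $A^0$ on $\{0,T\}$ with $a_0\le\beta_1$. Obtain $A^l$ from $A^{l-1}$ by Lemma \ref{refine}, with $Y=Y_{j(l)}$, tolerance $\eps_l$ and $\delta_0=\beta_l$. The variables to be preserved are the $Y_j$ with $j\in\{j(1),\dots,j(l-1)\}$. For such a $j$ we take $\delta_j^2=\phi^{\circ(l-1-k)}(\eps_k)$, where $k$ is the last index below $l$ with $j(k)=j$.

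The hypotheses of the lemma hold by induction. The bounds on the oscillations come from (ii) and (iii). We have $\delta_j\le\beta_l$, so $20\kappa\beta\le\eps2^{-l}$. By (i), the penalties have norm at most $\beta_1+\eps\le2\eps\le1$.

By (i) and (ii), $a^l_t$ and $E^l_tY_j$ converge in $L_t$, uniformly in $t\in I$. As $\|E^l_t\|\le2\kappa$, $A^l_tX$ converges uniformly in $t$ for every $X$; call the limit $A_tX$. On $I$, the step functions $a^l$ and $E^lY_j$ are discontinuous only at right end points of divisible steps. Their jumps there tend to $0$ uniformly as $l\to\infty$. So $t\mapsto A_tX$ is continuous.

For $s\le t$ we have $E^l_sE^l_t=E^l_s$ and $A^l_s\le\cE_{s_l}A^l_t$, where $s_l$ is the last point of the $l$-th grid not exceeding $s$. The mesh tends to $0$, so $s_l\to s$. By equicontinuity both relations pass to the limit. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{T3}} Condition 2 implies 1, because uniform limits of regulated (or continuous) functions are regulated (or continuous).

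Assume 1. Fix $X_0\in L$ and let $(\cE_t)$ be the system tilted at $X_0$. Regulated functions on $[0,\infty]$ are bounded, so $(\cE_t)$ is equicontinuous by Lemma \ref{equi}. Define
$$L_{t-}=\overline{\bigcup_{s<t}L_s},\qquad L_{t+}=\bigcap_{s>t}L_s,\qquad\cE_{t\pm}X=\lim_{s\to t\pm}\cE_sX .$$
By equicontinuity, $\cE_{t\pm}$ is a normalized convex expectation from $L$ to $L_{t\pm}$, and the relations $\cE_s\cE_t=\cE_s$ extend to the new indices.

A regulated function has countably many discontinuities, and $L$ is separable. So $\cE_{t-}=\cE_t=\cE_{t+}$ outside a countable set of dates. Identify $[0,\infty]$ with $[0,1]$. Replace the $k$-th exceptional date $t$ by three points $t-,t,t+$ at successive distances $2^{-k}$ (two points if $t$ is an end point). We obtain a continuous system on a compact subset of the line.

Proposition \ref{P2} gives a continuous chain for this system. Its restriction to the original dates is regulated. It is continuous if $\rho$ is, since there are then no exceptional dates. Do this for a countable dense set of $X_0$ and all rational $\eps\le1/2$. Since $(\cR_s)$ is equicontinuous, (\ref{red}) gives 2. \hfill$\square$

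\begin{corollary}\label{C2}
Let $\rho$ be sublinear, time consistent and regulated. There are probability measures $Q_n$ on $\Omega$ with the following property. For all $s$ and all $X\in L^1(c)$, $E_{Q_n}(X|\cF_s)$ has a version $E^n_sX\in L^1_s(c)$, and
$$\rho_{s\infty}(X)=\sup_nE^n_s(-X)\quad\text{q.s.}$$
The operators $E^n_s$ are positive projections with $E^n_rE^n_s=E^n_r$ for $r\le s$.
\end{corollary}
\noindent{\bf Proof} By sublinearity the penalties in Theorem \ref{T3} can be dropped. As $L_0=\mathbb R$, $E^n_0$ is the expectation under a probability measure $Q_n$. For $f\in{\cal C}_b(\Omega_s)$, (\ref{mod}) gives $E^n_0(fX)=E^n_0(fE^n_sX)$. \hfill$\square$

\section{Examples}

\subsection{Worst case over a compact set of paths}

Let $C$ be a compact set of continuous paths and $c(f)=\max_C|f|$, so that $L^1(c)={\cal C}(C)$. Let $C_t(\omega)$ be the set of paths of $C$ which agree with $\omega$ up to time $t$. Assume that $(t,\omega)\mapsto C_t(\omega)$ is continuous on $[0,\infty]\times C$ for the Hausdorff distance. Then
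$$\rho_{st}(X)(\omega)=\max_{C_s(\omega)}(-X)$$
is time consistent and continuous in time. Theorem \ref{T3} gives probability measures $q_t(\omega)$ on $C_t(\omega)$, jointly weakly continuous in $(t,\omega)$, such that
$$q_s(\omega)=\int q_t(\omega')\,q_s(\omega,d\omega')\qquad\text{for all }s\le t\text{ and all }\omega\in C.$$
For a given $X\in{\cal C}(C)$ and $\eps>0$, they can be chosen to attain $\rho_{t\infty}(X)(\omega)$ up to $\eps$ for all $(t,\omega)$ at once.

The suprema in our three theorems need not be attained. Take for $C$ the paths with slope $x\in[-1,1]$ on $[0,1]$ and slope $y=\pm1$ afterwards. The worst case risk measure is regulated, and $\rho_{1\infty}(-xy)=|x|$. An affine minorant attaining this value would satisfy $E_1(y)=\operatorname{sign}x$ for $x\ne0$, which is not continuous.

\subsection{Conditional $G$-expectations}

Let $\hat E_t$ be Peng's conditional $G$-expectation \cite{Pe} and $c=\hat E|\cdot|$. For a bounded Lipschitz cylinder function $X$, the map $t\mapsto\hat E_tX$ is continuous in norm, because the solutions of the $G$-heat equation are Lipschitz in space and H\"older in time. Such functions are dense and $\hat E_t$ is a contraction, so the same holds for all $X\in L^1(c)$. Corollary \ref{C2} applies. It strengthens the representation in \cite[Section 8.2]{BK2}: the same measures $Q_n$ serve at all dates, their conditional expectations belong to $L^1(c)$, and the formula holds quasi surely.

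\end{document}
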